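\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\AD}{\mathcal{AD}}
\newcommand{\tf}{\tfrac12}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hyp}{Hypothesis $\AD_k(\vartheta,Y)$}
\numberwithin{equation}{section}

\title{The eighth moment polynomial of the Riemann zeta function\\ and additive divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conrey, Farmer, Keating, Rubinstein and Snaith predict that the eighth moment of the zeta function is $T$ times an explicit polynomial of degree $16$ in $\log T$. Ng, Shen and Wong obtained the leading coefficient from the Riemann hypothesis and an additive divisor conjecture. We obtain all sixteen nonconstant coefficients, assuming the Riemann hypothesis and square root cancellation, up to logarithms, in the ternary and quaternary additive divisor problems. The corresponding lower bound is proved without the Riemann hypothesis. The method also treats the sixth moment at the critical exponent $2/3$, which Ng's theorem excludes. All of these results are conditional.
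\end{abstract}

\section{Introduction}

Let $I_k(T)=\int_0^T|\zeta(\tf+it)|^{2k}\,dt$. An asymptotic formula is known only for $k=1$, by Hardy and Littlewood, and for $k=2$, by Ingham. Conrey and Ghosh \cite{CGh} and Conrey and Gonek \cite{CG} conjectured that
\begin{equation}\label{lead}
I_3(T)\sim\frac{42\,a_3}{9!}T(\log T)^9,\qquad I_4(T)\sim\frac{24024\,a_4}{16!}T(\log T)^{16},
\end{equation}
where $a_k=\prod_p(1-p^{-1})^{k^2}\sum_{j\ge0}d_k(p^j)^2p^{-j}$. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicted the whole main term. It is
\[
\int_0^TP_{k^2}\Big(\log\frac t{2\pi}\Big)dt=T\mathcal P_{k^2}(\log T),
\]
where $P_{k^2}$ is a polynomial of degree $k^2$ whose definition is recalled in Section \ref{shifted}.

The $2k$-th moment involves Dirichlet polynomials of length $T^{k/2}$. An error term $X^{\vartheta}$ for the sums $\sum_{m\le X}d_k(m)d_k(m-r)$ controls lengths up to $T^{1/\vartheta}$, so the critical exponent is $\vartheta=2/k$. Ng \cite{Ng} proved that any $\vartheta<2/3$ gives the sixth moment with a power saving. For the eighth moment the critical exponent is $1/2$, and nothing smaller is expected to hold. Ng, Shen and Wong \cite{NSW} showed that the Riemann hypothesis (RH) bounds the contribution of the longest polynomials well enough to give the second formula in \eqref{lead}.

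Such a bound cannot give the rest of $\mathcal P_{16}$, because the polynomials of nearly critical length contribute to it. Our purpose is to evaluate this contribution without using any information about divisor sums of that length.

We first state the hypothesis. For a finite multiset $\I\subset\mathbb C$, put $\zeta_\I(s)=\prod_{a\in\I}\zeta(s+a)=\sum_n\sigma_\I(n)n^{-s}$. Let $g_\I(s,\cdot)$ be the multiplicative function with
\[
g_\I(s,p^j)=\prod_{a\in\I}(1-p^{-s-a})\sum_{i\ge0}\sigma_\I(p^{i+j})p^{-is}.
\]
Given $a\in\I$ and $b\in\J$, write $\I'=\I\setminus\{a\}$, $\J'=\J\setminus\{b\}$ and
\[
\gamma_{a,b}=\zeta_{\I'}(1-a)\zeta_{\J'}(1-b),\qquad
\mathfrak S_{a,b}(r)=\sum_{\ell\ge1}\frac{c_\ell(r)g_{\I'}(1-a,\ell)g_{\J'}(1-b,\ell)}{\ell^{2-a-b}},
\]
where $c_\ell(r)$ is the Ramanujan sum. The circle method predicts the density
\[
\mathcal R_r(x,y)=\sum_{a\in\I}\sum_{b\in\J}\gamma_{a,b}\,\mathfrak S_{a,b}(r)\,x^{-a}y^{-b}.
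\]
For $k=3$ this is the density in \cite[Conjecture 2]{Ng}. Throughout, $Y$ is a nondecreasing function with $1\le Y(X)\le X^{1/10}$ for large $X$.

\begin{hyp}
There is $C\ge1$ with the following property. Let $X$ be large and $P\ge1$. Let $\I$ and $\J$ each consist of $k$ distinct purely imaginary numbers of modulus at most $P$. Let $f$ be smooth and supported in $[X,2X]$, with $x^jf^{(j)}(x)\ll_jP^j$. Then for $1\le|r|\le X^{3/5}$,
\[
\sum_m\sigma_\I(m)\sigma_\J(m-r)f(m)=\int f(x)\mathcal R_r(x,x-r)\,dx+O\big(P^Cd(|r|)^CX^\vartheta Y(X)\big).
\]
\end{hyp}

Put $L=\log T$. We use smooth weights $\omega$ such that
\begin{equation}\label{weight}
0\le\omega\le1,\qquad\operatorname{supp}\omega\subset[T/2,4T],\qquad\omega^{(j)}\ll_j(L^{20}/T)^j,
\end{equation}
and we write
\[
E_k(\omega)=\int\Big(|\zeta(\tf+it)|^{2k}-P_{k^2}\Big(\log\frac t{2\pi}\Big)\Big)\omega(t)\,dt.
\]

\begin{thm}\label{main}
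Let $k\in\{3,4\}$ and assume $\AD_k(2/k,Y)$. Let $B$ be a sufficiently large constant and put
\[
\Lambda=2\log Y(T^2)+2B\log L.
\]
The following hold for all sufficiently large $T$, with an absolute constant $c$.
\begin{enumerate}
\item[(i)] $E_k(\omega)\ge-cT\Lambda^{k^2}\log^k(2L/\Lambda)$.
\item[(ii)] If RH holds, then $|E_k(\omega)|\le cTL^{k/2}\Lambda^{k^2-k/2}$.
\item[(iii)] If RH and $\AD_{k-1}(2/k,Y)$ hold, then $|E_k(\omega)|\le cTL^{k/(k+1)}\Lambda^{k^2+2k-2}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
Assume $\AD_4(\tf,(\log X)^A)$ for some $A>0$. Then
\[
I_4(T)\ge T\mathcal P_{16}(\log T)-O\big(T(\log\log T)^{20}\big).
\]
If RH and $\AD_3(\tf,(\log X)^A)$ also hold, then
\[
I_4(T)=T\mathcal P_{16}(\log T)+O\big(T(\log T)^{4/5}(\log\log T)^{22}\big).
\]
\end{cor}

\begin{cor}\label{cor2}
Let $k\in\{3,4\}$ and assume $\AD_k(2/k,X^\eta)$ for every small $\eta>0$. Then $I_k(T)$ is at least $1+o(1)$ times the value in \eqref{lead}. On RH the asymptotic formula holds.
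\end{cor}

\noindent{\bf Remarks.}
\begin{enumerate}
\item We do not prove any moment asymptotic unconditionally, and we do not reach the constant term of $\mathcal P_{16}$. The hypothesis is open for $k\ge3$. Walsh \cite{Wa} recently found the leading term of $\sum d_k(m)d_l(m+r)$, saving a small power of $\log X$. For the sixth moment, Wang \cite{W} has an unconditional lower bound with $41.80$ in place of $42$.
\item The exponent $1/2$ was conjectured by Conrey and Gonek \cite{CG}. Conrey and Keating \cite{CK} expect it for all $|r|\le X^{1-\varepsilon}$. The exponent $2/3$ for $k=3$ is a weaker conjecture of A.~I.~Vinogradov; see \cite{Iv}.
\item Apart from the exponent, our hypothesis asks more than that of \cite{Ng} in three ways. The shifts may be as large as $P$, the range of $r$ passes $X^{1/2}$, and $X^\varepsilon$ is replaced by an explicit factor. The last change is what makes lower order terms visible. For $k=4$ the final sentence of Corollary \ref{cor2} is essentially the theorem of \cite{NSW}.
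\item The prediction for the shifted eighth moment is a sum of $70$ terms. Only the $17$ terms with at most one swap are computed from divisor sums below. The other terms, including the $36$ with two swaps, are forced by symmetry.
\end{enumerate}

The proof runs as follows. Let $D(u)$ be the error in the prediction for the mean of $\prod_{j\le2k}Z(t+u_j)$, where $Z$ is Hardy's function. The hypothesis shows that, up to an error of size about $T$, the Fourier transform of $D$ is supported where $|\xi_1+\dots+\xi_k|\le2\Lambda$. Since $D$ is symmetric, the same is true of any $k$ coordinates, and the support lies in a cube of side $O(\Lambda)$. The moment itself varies on the scale $1/L$, but its error varies only on the scale $1/\Lambda$. We can therefore recover $D(0)$ from shifts at distance $1/\Lambda$ from each other, where the moment and its prediction are both small. Taking the shifts in pairs instead produces a square, and this gives the lower bound.

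The calculation in Section \ref{formula} follows Goldston and Gonek \cite{GG}, Conrey and Keating \cite{CK}, Ng \cite{Ng}, and Hamieh and Ng \cite{HN}. Wang \cite{W} combined the regrouping of shifted factors of $Z$ with positivity, at the level of the leading term. The removal of a critical range by means of RH, used in \cite{NSW}, appears earlier in work of Soundararajan and Young \cite{SY}. What we add is the interpolation formula of Section \ref{interp} and its use in Section \ref{final}.

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The indicator function of $[T,2T]$ has a majorant and a minorant that satisfy \eqref{weight} and differ from it on a set of measure $O(TL^{-20})$. Since $P_{k^2}(\log(t/2\pi))\ll L^{16}$, Theorem \ref{main} also holds for this indicator function. We sum over dyadic intervals between $T^{1/2}$ and $T$. The initial segment contributes $O(T^{7/8})$ by \eqref{crude}. In Corollary \ref{cor1} we have $\Lambda\asymp\log L$, and we use parts (i) and (iii). In Corollary \ref{cor2} we have $\Lambda\sim4\eta L$. We use parts (i) and (ii) and then let $\eta\to0$.
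\end{proof}

\subsection{Conventions and notation}

We write $\tau=t/2\pi$, $|u|=\max_j|u_j|$, $U=1+|u|$ and $\widehat\phi(\xi)=\int\phi(v)e^{-iv\xi}dv$. The vector $\mathbf 1_S$ is the indicator of a set $S$ of coordinates. From now on $A$ is an arbitrarily large constant. The fourth moment and Weyl's bound give
\begin{equation}\label{crude}
I_k(T)\ll T^{7/4}\qquad(2\le k\le4).
\end{equation}

\section{Shifted moments and their main terms}\label{shifted}

Let $2\le k\le4$. For multisets $\I,\J$ of $k$ numbers with real parts in $[-\frac1{10},\frac1{10}]$, put
\[
\cZ(\I,\J)=\prod_{a\in\I,\,b\in\J}\zeta(1+a+b)\ \prod_p\Big(\prod_{a\in\I,\,b\in\J}(1-p^{-1-a-b})\sum_{j\ge0}\frac{\sigma_\I(p^j)\sigma_\J(p^j)}{p^j}\Big).
\]
The factor at $p$ is $1+O(p^{-8/5})$, so the product over $p$ is bounded and holomorphic. Let $Z(t)=e^{i\theta(t)}\zeta(\tf+it)$ be Hardy's real valued function. For $u\in\R^{2k}$ define
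\begin{align*}
F_k(u)&=\int\prod_{j=1}^{2k}Z(t+u_j)\,\omega(t)\,dt,\\
G_k(u)&=\int\sum_{|S|=k}\tau^{\frac i2\left(\sum_{j\in S}u_j-\sum_{j\notin S}u_j\right)}\cZ\big(\{iu_j\}_{j\in S},\{-iu_j\}_{j\notin S}\big)\,\omega(t)\,dt,
\end{align*}
where $S\subset\{1,\dots,2k\}$. Put $D_k=F_k-G_k$.

The sum over $S$ is symmetric in the $u_j$ and has at most simple poles along $u_i=u_j$. A simple pole would change sign under the exchange of $u_i$ and $u_j$, so the sum is holomorphic for $|\Im u_j|<1/10$. Its value at $u=0$ is by definition $P_{k^2}(\log\tau)$; see \cite{CFKRS}. For real $u$, conjugation exchanges $S$ with its complement. Hence $D_k$ is real, continuous and symmetric, and
\[
D_k(0)=E_k(\omega).
\]

Given $u$, we shall always write
\[
\I=\{iu_1,\dots,iu_k\},\qquad\J=\{-iu_{k+1},\dots,-iu_{2k}\},\qquad\Sigma=\sum_{a\in\I}a+\sum_{b\in\J}b,
\]
and $\mathbf e=\mathbf 1_{\{1,\dots,k\}}$. Replacing $\I$ by $\I+s$ gives
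\[
G_k(u-is\mathbf e)=\sum_{j=0}^k\mathcal G_j(s),
\]
where $\mathcal G_j$ collects the sets $S$ having exactly $j$ elements greater than $k$. These are the $j$-swap terms. With $\Omega_s(t)=\omega(t)\tau^{(\Sigma+ks)/2}$, the first two are
\begin{align}
\mathcal G_0(s)&=\cZ(\I+s,\J)\int\Omega_s(t)\,dt,\notag\\
\mathcal G_1(s)&=\sum_{a\in\I}\sum_{b\in\J}\cZ\big((\I'+s)\cup\{-b\},\J'\cup\{-a-s\}\big)\int\Omega_s(t)\tau^{-a-b-s}dt.\label{G1}
\end{align}

The next two lemmas are proved in the Appendix.

\begin{lem}\label{bounds}
Uniformly for $u\in\R^{2k}$, the following hold.
\begin{enumerate}
\item[(i)] $\displaystyle G_k(u)\ll T\sum_{|S|=k}\prod_{i\in S,\,j\notin S}\Big(\min\big(L,|u_i-u_j|^{-1}\big)+U\Big)$.
\item[(ii)] For $\Re s=1/20$, we have $\mathcal G_j(s)\ll T^{1+(k/2-j)/20}\big(L(U+|s|)\big)^{k^2}$.
\item[(iii)] For $r\ne0$ and $y\asymp x>0$, both $\mathcal R_r(x,y)$ and $y\,\partial_y\mathcal R_r(x,y)$ are
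\[
\ll d(|r|)(LU)^{2k}(x+x^{-1})^{32/L}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{euler}
Suppose that $\I$ and $\J$ each have distinct elements. Let $a\in\I$, $b\in\J$ and $z=a+b+s$. The series
\[
H_{a,b}(s)=\sum_{\ell\ge1}\frac{g_{\I'}(1-a,\ell)g_{\J'}(1-b,\ell)}{\ell^{1+s}}\prod_{p\mid\ell}(1-p^{z-1})
\]
converges absolutely for $\Re s>0$. Moreover,
\begin{align}
\sum_{r\ge1}\mathfrak S_{a,b}(r)r^{-z}&=\zeta(z)H_{a,b}(s)&&(\Re s=2),\label{H1}\\
\gamma_{a,b}\,\zeta(1-z)H_{a,b}(s)&=\cZ\big((\I'+s)\cup\{-b\},\J'\cup\{-a-s\}\big)&&(\Re s=\tfrac1{20}).\label{H2}
\end{align}
\end{lem}

\section{A convolution identity for the error term}\label{formula}

Fix $\lambda_0\in\{-1,1\}$ and a smooth real function $\rho$ supported in $[\lambda_0,2]$, with $\int\rho=1$. For a parameter $1\le\Lambda\le L$, put
\begin{equation}\label{K}
K(v)=\frac1{\pi v}\int\rho(\lambda)\sin(\lambda\Lambda v)\,d\lambda,\qquad N=T^{k/2}e^{-\lambda_0\Lambda}.
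\end{equation}
Thus $K(v)=\Lambda K_0(\Lambda v)$ for a fixed even Schwartz function $K_0$.

\begin{prop}\label{conv}
Let $2\le k\le4$ and assume $\AD_k(\vartheta,Y)$. Let $B$ be a sufficiently large constant, and suppose that
\begin{equation}\label{length}
N\le T^2L^{-B},\qquad N^\vartheta Y(N)\le TL^{-B}.
\end{equation}
Then for every $u\in\R^{2k}$ and every $S$ with $|S|=k$,
\[
D_k(u)=\int D_k(u+v\mathbf 1_S)K(v)\,dv+O(TU^B).
\]
\end{prop}

The proof occupies this section. By symmetry we may take $\mathbf 1_S=\mathbf e$. By continuity we may suppose that the $u_j$ are distinct. We may also suppose that $U\le T^{1/100}$, since otherwise the polynomial growth of $F_k$ and $G_k$ makes the assertion trivial for large $B$.

\subsection{A truncated moment}

Let $\kappa(s)=\int\rho(\lambda)e^{-\lambda\Lambda s}d\lambda$. Integration by parts gives
\begin{equation}\label{kappa}
\kappa(s)\ll_Ae^{-\lambda_0\Lambda\Re s}(1+|s|)^{-A}\qquad(\Re s\ge0).
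\end{equation}
The function
\[
V(y)=\frac1{2\pi i}\int_{(2)}\kappa(s)y^{-s}\frac{ds}s=\int_{\lambda<-(\log y)/\Lambda}\rho(\lambda)\,d\lambda
\]
vanishes for $y\ge e^{-\lambda_0\Lambda}$ and satisfies $y^jV^{(j)}(y)\ll_j1$. Put $\omega_x(t)=\omega(t)\tau^{\Sigma/2}V(x\tau^{-k/2})$, which vanishes for $x\ge N$. We shall evaluate
\[
\mathcal M=\int\sum_m\frac{\sigma_\I(m)\omega_m(t)}{m^{1/2+it}}\,\zeta_\J(\tf-it)\,dt
\]
in two ways.

Let $F^\circ(u)=\int\omega(t)\tau^{\Sigma/2}\zeta_\I(\tf+it)\zeta_\J(\tf-it)\,dt$. We insert the integral for $V$ and move the contour to $\Re s=0$, passing to the right of the origin. The poles of $\zeta_\I$ have height $\asymp T$ and are negligible by \eqref{kappa}. Therefore
\[
\mathcal M=\frac12F^\circ(u)+\frac1{2\pi}\,\mathrm{p.v.}\!\int F^\circ(u+v\mathbf e)\frac{\kappa(iv)}{iv}\,dv+O(1).
\]
The range $|v|\le T^{-10}$ contributes $O(1)$ by the trivial bound for the derivative of $F^\circ$. The range $|v|\ge T^{1/2}$ contributes $O(1)$ by \eqref{kappa}. In the remaining range we use
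\[
\theta(t+y)-\theta(t)=\tf y\log\tau+O\big((1+y^2)/T\big).
\]
Together with \eqref{crude} and H\"older's inequality, this shows that $F^\circ$ and $F_k$ differ at $u+v\mathbf e$ by $O((U+|v|)^2T^{3/4})$. Now $F_k$ is real and $\Re(\kappa(iv)/iv)=-\pi K(v)$. Taking real parts gives
\begin{equation}\label{first}
2\Re\mathcal M=F_k(u)-\int F_k(u+v\mathbf e)K(v)\,dv+O(T).
\end{equation}

For the second evaluation, let $W$ be a fixed smooth function that equals $1$ on $[0,1]$ and vanishes beyond $2$. A contour shift and the functional equation give
\[
\zeta_\J(\tf-it)=\sum_n\sigma_\J(n)n^{-1/2+it}W(n/T^{10})+O(T^{-100}).
\]
It follows that
\begin{equation}\label{double}
\mathcal M=\sum_{m,n}\frac{\sigma_\I(m)\sigma_\J(n)}{\sqrt{mn}}W\Big(\frac n{T^{10}}\Big)\,\widehat\omega_m\Big(\log\frac mn\Big)+O(1).
\end{equation}
With $P=L^{20}U$, integration by parts in $t$ gives
\begin{equation}\label{decay}
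x^i\partial_x^i\partial_\xi^j\,\widehat\omega_x(\xi)\ll_{i,j,A}T^{1+j}(1+T|\xi|/P)^{-A}.
\end{equation}

\subsection{Diagonal terms}

The integral for $V$ shows that the terms $m=n$ in \eqref{double} contribute
\begin{equation}\label{diag}
\frac1{2\pi i}\int_{(1/20)}\mathcal G_0(s)\kappa(s)\frac{ds}s.
\end{equation}

\subsection{Application of the additive divisor hypothesis}

Write $n=m-r$ with $r\ne0$. Insert a smooth partition of unity $\sum_Xw(m/X)=1$, where $w$ is supported in $[1,2]$ and $X$ runs over powers of $\sqrt2$. Only $X\le N$ occurs. By \eqref{decay}, the terms with $|r|>XT^{-49/50}$ contribute $O(1)$. For the other terms $W=1$, and $|r|\le X^{3/5}$ because $X\le T^2$. Their weight is
\[
f_{X,r}(x)=\frac{w(x/X)}{\sqrt{x(x-r)}}\,\widehat\omega_x\Big(\log\frac x{x-r}\Big).
\]
Put $R=XP/T$. By \eqref{decay},
\[
x^jf_{X,r}^{(j)}(x)\ll_j\frac TX\Big(1+\frac{|r|}R\Big)^{-2}P^j.
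\]
The standard bound for moments of the divisor function gives
\begin{equation}\label{rsum}
\sum_{r\ne0}d(|r|)^C(1+|r|/R)^{-2}\ll RL^{2^C}\qquad(0<R\le T^2).
\end{equation}
We apply the hypothesis for each $X$ and $r$. By \eqref{rsum} and \eqref{length}, the sum of the errors is
\[
\ll P^{C+1}L^{2^C+1}N^\vartheta Y(N)\ll TU^B.
\]

\subsection{Evaluation of the off-diagonal main term}

In $\int f_{X,r}(x)\mathcal R_r(x,x-r)\,dx$ we replace $\log(x/(x-r))$ by $r/x$, and every other $x-r$ by $x$. The first change moves the argument of $\widehat\omega_x$ by $O(r^2/X^2)$. By \eqref{decay} and Lemma \ref{bounds}(iii), the cost of both changes is
\[
\ll d(|r|)(LU)^{2k}\Big(\frac{T^2r^2}{X^2}+\frac{T|r|}X\Big)\Big(1+\frac{|r|}R\Big)^{-4}\ll d(|r|)(LU)^{2k}P^2\Big(1+\frac{|r|}R\Big)^{-2}.
\]
The sum of this over $r$ and $X$ is $\ll(LU)^{2k}P^3L^3N/T$, which is $O(TU^B)$ by \eqref{length}. The same two estimates let us restore all $r\ne0$ and all $x>0$ with negligible error. Since $\mathfrak S_{a,b}$ is even, the off-diagonal terms equal
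\begin{equation}\label{off}
\sum_{a,b}\gamma_{a,b}\sum_{r\ge1}\mathfrak S_{a,b}(r)\int_0^\infty x^{-1-a-b}\int2\cos\Big(\frac{rt}x\Big)\omega_x(t)\,dt\,dx+O(TU^B).
\end{equation}

We insert the integral for $V$ and put $z=a+b+s$. For $\Re z>0$,
\[
\int_0^\infty x^{-1-z}\int2\cos\Big(\frac{rt}x\Big)\Omega_s(t)\,dt\,dx=2\Gamma(z)\cos\Big(\frac{\pi z}2\Big)r^{-z}\int\Omega_s(t)t^{-z}dt.
\]
For $\Re z<1$ this is the Mellin transform of the cosine. It extends analytically in $z$ because the inner integral decays rapidly as $x\to0$. This decay and \eqref{kappa} justify summing over $r$ on the line $\Re s=2$. We use \eqref{H1} and the functional equation
\[
2\Gamma(z)\cos(\pi z/2)\zeta(z)=(2\pi)^z\zeta(1-z).
\]
The main term of \eqref{off} becomes
\[
\frac1{2\pi i}\int_{(2)}\sum_{a,b}\gamma_{a,b}\,\zeta(1-z)H_{a,b}(s)\int\Omega_s(t)\tau^{-z}dt\ \kappa(s)\frac{ds}s.
\]
There are no poles in $\Re s>0$. We move to $\Re s=1/20$, where \eqref{H2} and \eqref{G1} identify this with
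\begin{equation}\label{one}
\frac1{2\pi i}\int_{(1/20)}\mathcal G_1(s)\kappa(s)\frac{ds}s.
\end{equation}

\subsection{Proof of Proposition \ref{conv}}

For $j\ge2$, Lemma \ref{bounds}(ii), \eqref{kappa} and \eqref{length} give
\[
\int_{(1/20)}\mathcal G_j(s)\kappa(s)\frac{ds}s\ll T(LU)^{k^2}(N/T^2)^{1/20}\ll TU^B.
\]
Adding these terms to \eqref{diag} and \eqref{one}, we obtain
\[
\mathcal M=\frac1{2\pi i}\int_{(1/20)}G_k(u-is\mathbf e)\kappa(s)\frac{ds}s+O(TU^B).
\]
The complete sum $G_k$ is holomorphic, so we may move to $\Re s=0$ as before. It is real on that line, whence
\[
2\Re\mathcal M=G_k(u)-\int G_k(u+v\mathbf e)K(v)\,dv+O(TU^B).
\]
Comparison with \eqref{first} proves the proposition.\qed

\section{Interpolation from separated shifts}\label{interp}

From now on $k$ and $\Lambda$ are as in Theorem \ref{main}. Then $\log L\le\Lambda\le L$ for large $T$.

Fix a real even Schwartz function $\varphi$ such that $\widehat\varphi=1$ on $[-6,6]$ and $\widehat\varphi$ is supported in $[-7,7]$. Fix smooth real functions $\psi_1,\dots,\psi_8$ with period $2\pi/14$, mean value $1$, and pairwise disjoint supports. Put
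\[
\phi_j(v)=\Lambda\,\varphi(\Lambda v)\psi_j(\Lambda v),\qquad\mathcal A_j(t)=\int Z(t+v)\phi_j(v)\,dv.
\]
Each $\mathcal A_j$ is real. The frequencies of $\psi_j$ are multiples of $14$, so
\begin{equation}\label{flat}
\widehat\phi_j(\xi)=1\qquad(|\xi|\le6\Lambda).
\end{equation}
For $i\ne j$, the supports of $\phi_i$ and $\phi_j$ are at distance $\gg1/\Lambda$.

For $\mathbf j\in\{1,\dots,8\}^{2h}$, write $\Phi_{\mathbf j}(u)=\prod_{i\le2h}\phi_{j_i}(u_i)$. Then
\begin{equation}\label{FA}
\int F_h(u)\Phi_{\mathbf j}(u)\,du=\int\prod_{i\le2h}\mathcal A_{j_i}(t)\,\omega(t)\,dt.
\end{equation}

\begin{prop}\label{sample}
For every $\mathbf j\in\{1,\dots,8\}^{2k}$,
\[
E_k(\omega)=\int\prod_{i\le2k}\mathcal A_{j_i}(t)\,\omega(t)\,dt-\int G_k(u)\Phi_{\mathbf j}(u)\,du+O(T).
\]
\end{prop}

\begin{proof}
Take $\lambda_0=1$ in Section \ref{formula}. Then $N\le T^2e^{-\Lambda}\le T^2L^{-B}$ and
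\[
N^{2/k}Y(N)\le Te^{-\Lambda/2}Y(T^2)=TL^{-B}.
\]
Thus Proposition \ref{conv} applies.

Let $\mu_S$ be the image of the measure $K(v)\,dv$ under $v\mapsto v\mathbf 1_S$, and let $\mu$ be the convolution of all the $\mu_S$ with $|S|=k$. We apply the proposition once for each $S$. Since $\int|K(v)|(1+|v|)^Bdv\ll1$, this gives
\begin{equation}\label{Dmu}
D_k(u)=(D_k*\mu)(u)+O(TU^B).
\end{equation}

By \eqref{K}, $\widehat K$ is supported in $[-2\Lambda,2\Lambda]$. Hence on the support of $\widehat\mu$ we have $|\sum_{j\in S}\xi_j|\le2\Lambda$ for every $S$. Comparing two sets that differ in one element gives $|\xi_i-\xi_j|\le4\Lambda$. Therefore $|\xi_i|\le4\Lambda+2\Lambda/k\le5\Lambda$ for every $i$.

By \eqref{flat}, convolution with $\Phi_{\mathbf j}(-u)$ leaves $\mu$ unchanged. As $D_k$ has polynomial growth, it follows that
\[
\int(D_k*\mu)(u)\Phi_{\mathbf j}(u)\,du=(D_k*\mu)(0).
\]
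We apply \eqref{Dmu} to both sides and use $\int|\Phi_{\mathbf j}(u)|U^Bdu\ll1$. The result is $D_k(0)=\int D_k\Phi_{\mathbf j}\,du+O(T)$, and \eqref{FA} finishes the proof.
\end{proof}

\begin{lem}\label{model}
Let $2\le h\le4$. If $\mathbf j$ has $2h$ distinct entries, then $\int|G_h\Phi_{\mathbf j}|\,du\ll T\Lambda^{h^2}$. If $\mathbf j$ has $h$ distinct entries, each occurring twice, then
\[
\int|G_h\Phi_{\mathbf j}|\,du\ll T\Lambda^{h^2}\log^h(2L/\Lambda).
\]
\end{lem}

\begin{proof}
We use Lemma \ref{bounds}(i) and substitute $u=x/\Lambda$. Each product has $h^2$ factors. A factor indexed by $i,i'$ with $j_i\ne j_{i'}$ is $\ll\Lambda(1+|x|)$ on the support of $\Phi_{\mathbf j}$. If $j_i=j_{i'}$, it is
\[
\ll\Lambda(1+|x|)\Big(1+\min\big(L/\Lambda,|x_i-x_{i'}|^{-1}\big)\Big).
\]
Factors of this kind occur only in the second case. There are at most $h$ of them, and they involve disjoint pairs of variables. On integration against $\prod_i|\varphi(x_i)|$, each costs an extra factor $O(\log(2L/\Lambda))$.
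\end{proof}

\section{Proof of the main theorem}\label{final}

RH enters only through the following theorem of Curran \cite{Cu}, which builds on work of Soundararajan \cite{So}, Harper \cite{Ha}, and Ng, Shen and Wong \cite{NSW2}. On RH, for fixed $n$ and real $|v_i|\le T/2$,
\begin{equation}\label{curran}
\int_T^{2T}\prod_{i\le n}|\zeta(\tf+it+iv_i)|\,dt\ll_nTL^{n/4}\prod_{i<j}\big|\zeta\big(1+L^{-1}+i(v_i-v_j)\big)\big|^{1/2}.
\end{equation}

\begin{lem}\label{RH}
Assume RH. For $m\in\{1,2\}$,
\[
\int\prod_{j\le2k}|\mathcal A_j(t)|^m\,\omega(t)\,dt\ll TL^{km/2}\Lambda^{k^2m^2-km/2}.
\]
\end{lem}

\begin{proof}
Bound each of the $n=2km$ factors $|\mathcal A_j(t)|$ by $\int|Z(t+v)\phi_j(v)|\,dv$. Shifts with $|v|>T/4$ are negligible. For the others we apply \eqref{curran} on three dyadic intervals, together with $\zeta(1+L^{-1}+iv)\ll|v|^{-1}+1+|v|$.

After the substitution $v_i=x_i/\Lambda$, the factor belonging to a pair $i<j$ is
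\[
\ll\Lambda^{1/2}(1+|x|)\big(1+|x_i-x_j|^{-1/2}\big).
\]
The last bracket is bounded unless $x_i$ and $x_j$ come from two copies of the same $\mathcal A$. Such pairs are disjoint, and the singularity is integrable. The total is $\ll TL^{n/4}\Lambda^{n(n-1)/4}$, as claimed.
\end{proof}

\begin{lem}\label{lower}
Assume $\AD_{k-1}(2/k,Y)$. For every $Q\subset\{1,\dots,2k\}$ with $|Q|=k-1$,
\[
\int\prod_{j\in Q}\mathcal A_j(t)^2\,\omega(t)\,dt\ll T\Lambda^{k(k-1)}.
\]
\end{lem}

\begin{proof}
We apply Proposition \ref{conv} with order $k-1$, with $\lambda_0=-1$, with an even function $\rho$, and with $1$ in place of $\Lambda$. Then $K=0$ and $N=eT^{(k-1)/2}$. Since $N\ll T^{3/2}$ and $N^{2/k}Y(N)\ll T^{9/10}$, condition \eqref{length} holds. We conclude that $D_{k-1}(u)\ll TU^B$.

Let $\mathbf j$ list each element of $Q$ twice. By \eqref{FA}, the integral in question equals $\int G_{k-1}\Phi_{\mathbf j}\,du+O(T)$. Now use Lemma \ref{model} and $\log(2L/\Lambda)\le\Lambda$.
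\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implied constants in the terms $O(T)$ above depend on the hypotheses. These terms are at most $T\Lambda$ for large $T$, and the remaining constants below are absolute.

(i) Take $\mathbf j=(1,\dots,k,1,\dots,k)$ in Proposition \ref{sample}. The first integral is $\int(\mathcal A_1\cdots\mathcal A_k)^2\omega\,dt\ge0$. The second is bounded by Lemma \ref{model}.

(ii) Take $\mathbf j=(1,\dots,2k)$. Proposition \ref{sample} and Lemma \ref{model} give
\begin{equation}\label{abs}
|E_k(\omega)|\le\int\prod_{j\le2k}|\mathcal A_j(t)|\,\omega(t)\,dt+O(T\Lambda^{k^2}).
\end{equation}
Apply Lemma \ref{RH} with $m=1$, and recall that $\Lambda\le L$.

(iii) For $1\le i\le2k$, let $Q_i=\{i+1,\dots,i+k-1\}$, reduced modulo $2k$. Each index lies in $k-1$ of these sets. Therefore
\[
\prod_{j\le2k}|\mathcal A_j|=\prod_{i\le2k}\Big(\prod_{j\in Q_i}\mathcal A_j^2\Big)^{\frac1{2(k+1)}}\cdot\Big(\prod_{j\le2k}\mathcal A_j^2\Big)^{\frac1{k+1}}.
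\]
The outer exponents add up to $1$. By H\"older's inequality, Lemma \ref{lower}, and Lemma \ref{RH} with $m=2$, the integral in \eqref{abs} is
\[
\ll T\big(\Lambda^{k(k-1)}\big)^{\frac k{k+1}}\big(L^k\Lambda^{4k^2-k}\big)^{\frac1{k+1}}=TL^{\frac k{k+1}}\Lambda^{k^2+2k-3+\frac3{k+1}}.
\]
The exponent of $\Lambda$ is at most $k^2+2k-2$, which completes the proof.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{bounds} and \ref{euler}}

\begin{proof}[Proof of Lemma \ref{bounds}]
For $\lambda\in\mathbb C$, put $u_j(\lambda)=u_j+j\lambda/L$. There are at most $28$ numbers $L|u_i-u_j|/|i-j|$. Choose $R\in[1,2]$ at distance at least $1/100$ from all of them. On the circle $|\lambda|=R$ we then have
\begin{equation}\label{sep}
|u_i(\lambda)-u_j(\lambda)|\gg|u_i-u_j|+L^{-1}\quad(i\ne j),\qquad|\Im u_j(\lambda)|\le16/L.
\end{equation}

We have seen that $G_k$ is holomorphic near $\R^{2k}$. The functions $\mathcal G_j(s)$, for $\Re s=1/20$, and $\mathcal R_r(x,y)$ are symmetric in $\I$ and symmetric in $\J$. Their only possible poles near $\R^{2k}$ are simple, and occur where two elements of $\I$ or two elements of $\J$ coincide. Hence these functions are holomorphic too. By the maximum principle in $\lambda$, it suffices to prove each bound at the points $u(\lambda)$ with $|\lambda|=R$.

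At these points we estimate term by term. The powers of $\tau$ change by bounded factors, and
\[
\zeta(1+w)\ll|w|^{-1}+1+|w|\qquad(|\Re w|\le1/5).
\]
With \eqref{sep} this gives (i). It also gives (ii), because the power of $\tau$ in $\mathcal G_j(s)$ has size $T^{(k/2-j)/20}$.

For (iii), the same estimates give $\gamma_{a,b}\ll(LU)^{2k-2}$. From the definition of $g$,
\begin{equation}\label{gbound}
|g_{\I'}(1-a,\ell)|\le d(\ell)^{O(1)}\ell^{O(1/L)}.
\end{equation}
Since $|c_\ell(r)|\le(\ell,r)$, it follows that $\mathfrak S_{a,b}(r)\ll d(|r|)$. Finally, $x^{-a}y^{-b}\ll(x+x^{-1})^{32/L}$, and the operator $y\partial_y$ multiplies this term by $-b\ll U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{euler}]
An identity equivalent to \eqref{H2} appears in \cite{CK}. We include a direct proof.

For purely imaginary shifts, \eqref{gbound} holds without the factor $\ell^{O(1/L)}$. The $\ell$-th term of $H_{a,b}(s)$ is therefore $\ll d(\ell)^{O(1)}(\ell^{-1-\Re s}+\ell^{-2})$, which proves convergence. Formula \eqref{H1} follows from
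\[
\sum_{r\ge1}c_\ell(r)r^{-z}=\zeta(z)\,\ell^{1-z}\prod_{p\mid\ell}(1-p^{z-1}).
\]

For \eqref{H2}, fix $p$ and put
\[
\alpha_m=\sigma_{\I'+s}(p^m),\quad\beta_n=\sigma_{\J'}(p^n),\quad x=p^{-1+a+s},\quad y=p^{-1+b},\quad q=pxy=p^{z-1}.
\]
Let $A_j=\sum_{i\ge0}\alpha_{i+j}x^i$ and $B_j=\sum_{i\ge0}\beta_{i+j}y^i$. The Euler factor of $\gamma_{a,b}$ is $A_0B_0$. Also $A_j/A_0=p^{-js}g_{\I'}(1-a,p^j)$ and $B_j/B_0=g_{\J'}(1-b,p^j)$. The Euler factor of the left side of \eqref{H2} is therefore
\begin{align*}
\frac{A_0B_0}{1-q}+\sum_{j\ge1}\frac{A_jB_j}{p^j}
&=\sum_{m,n\ge0}\alpha_m\beta_nx^my^n\Big(\frac1{1-q}+\sum_{j=1}^{\min(m,n)}q^{-j}\Big)\\
&=\sum_{m,n\ge0}\alpha_m\beta_nx^my^n\frac{q^{-\min(m,n)}}{1-q}.
\end{align*}
The Euler factor of the right side is
\[
\sum_{m,n\ge0}\alpha_m\beta_n\sum_{j\ge\max(m,n)}\frac{(py)^{j-m}(px)^{j-n}}{p^j}
=\sum_{m,n\ge0}\alpha_m\beta_nx^my^n\frac{q^{\max(m,n)-m-n}}{1-q}.
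\]
The two expressions agree. Both sides of \eqref{H2} contain the zeta factors $\gamma_{a,b}\zeta(1-z)$, and after these are removed both Euler products converge absolutely. This proves \eqref{H2}.
\end{proof}

\end{document}
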